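\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Real}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Theta series and Bloch-Kato for Hecke characters]{A theta series of
weight two and the Bloch-Kato conjecture for Hecke characters}
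\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be an unramified Hecke character of infinity type $z^2$ of an
imaginary quadratic field $F$. We give a short proof of Berger's lower
bound, in terms of $L(0,\chi)$, for the order of the associated $p$-adic
Selmer group. A theta series spans a Galois-stable line in the cohomology of
a modular curve. We bound the denominator of the projector onto this line
from above by the Selmer group and from below by the $L$-value. The proof is
the same for all odd primes $p$ unramified in $F$. It needs no hypothesis on
the class number or the discriminant, and it is unconditional for inert $p$.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to prove a lower bound for Selmer groups of
Hecke characters of an imaginary quadratic field $F$ using the cohomology of
a single modular curve. Let $\chi$ be an unramified Hecke character of
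infinity type $z^2$, let $\chi_\p$ be its $p$-adic Galois character, with
values in a ring of $p$-adic integers $\R$, and let $\epsilon$ be the
cyclotomic character. The bound is
\begin{equation}\label{main}
\val_p\#\Sel(F,\chi_\p\epsilon)\ \geq\
\val_p\#\bigl(\R/L^{\rm int}(0,\chi)\bigr),
\end{equation}
as predicted by the Bloch-Kato conjecture. Berger \cite[Theorem 28]{Be07}
proved it for primes $p>3$ unramified in $F$ such that
$p\nmid\#{\rm Cl}(F)$ and $\ell\not\equiv\pm1\bmod p$ for all primes $\ell$
ramified in $F$. For inert $p$ he also assumed that the Galois
representations of cuspforms on ${\rm GL}_2/F$ unramified at $p$ are
crystalline. We prove \eqref{main} for every odd $p$ unramified in $F$
(Theorem \ref{mainthm}).

Berger's classes come from Eisenstein congruences on ${\rm GL}_2/F$. We
return to an older idea, due to Hida \cite{Hi81,Hi82}: the $L$-value is the
Petersson norm of a CM form over $\Q$, and so it governs congruences between
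that form and non-CM forms. For split $p$ this idea was developed in
\cite{Hi82,Ti,MT,HT}. Congruences are turned into Selmer classes by the
method of Ribet \cite{Ri76} and Mazur-Wiles \cite{MW}.

In more detail, we write $\chi\cdot\Nm=\psi^c/\psi$ and let $f$ be the theta
series of $\psi$, a newform of weight $2$ and level $N$. Because $f$ has
complex multiplication, its differential spans a line in $H^1(X_1(N))$ that
is stable under the absolute Galois group of $F$. The projector onto this
line therefore has both a Galois-theoretic and an analytic description. Let
$\delta$ be its denominator, $\Delta$ the ray class group of $F$ modulo $N$,
and $\Sigma$ the set of places dividing $N$. The two descriptions give, in
\S\ref{sSel} and \S\ref{sCong} respectively, the two inequalities
\[
\len\Sel^\Sigma(F,\chi_\p\epsilon)\ \geq\ \ord\frac{\delta}{\#\Delta}\
\geq\ \ord\frac{L^\Sigma(0,\chi)}{\Omega^2},
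\]
where $\Omega$ is the CM period. In \S\ref{sBK} we remove $\Sigma$ from both
ends.

Two observations keep the argument short. First, we work with the algebra
generated by the Galois group on the cohomology, in place of a Hecke algebra
or a deformation ring. One projective module over it supplies all the
extensions. Second, we never determine the periods of $f$. A divisibility in
one direction suffices, and it holds because the pullback of a N\'eron
differential to $X_1(N)$ has an integral $q$-expansion.

No result of \cite{Be07} or \cite{Be06} is used. The cited inputs are the
classical facts recalled in \S\ref{sMod} and \S\ref{sFL}, together with
Rankin's residue formula. In \S\ref{sComp} we compare the proof with earlier
ones. In \S\ref{sEis}, which is not needed for \eqref{main}, we recover
Berger's lower bound for the index of his Eisenstein ideal.

\section{Notation and Definitions}

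\subsection{General notation}
Let $F\subset\C$ be imaginary quadratic, with ring of integers $\OO$,
discriminant $-d_F$, class number $h_F$, and $w_F=\#\OO^*$. Let $\Sigma$ be
the set of places of $F$ dividing $d_F$. We write $G_K$ for the absolute
Galois group of a number field $K$, $c\in G_\Q$ for complex conjugation, and
$G_v$, $I_v$, $\Frob_v$ for a decomposition group, inertia group and
arithmetic Frobenius at a place $v$ of $F$.

Let $p\nmid d_F$ be an odd prime and $\p\mid p$ a prime of $F$. Fix an
isomorphism $\ov F_\p\cong\C$ over $F$, and let $\ov\Z_p\subset\C$ be the
valuation ring. Let $L$ be a finite extension of $F_\p$, with ring of
integers $\R$ and uniformizer $\varpi$. We normalize the valuation $\ord$ on
$\C$ by $\ord\varpi=1$. Lengths are lengths of $\R$-modules. Enlarging $L$
multiplies both sides of \eqref{main} by the same degree, so we take $L$ as
large as is convenient.

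\subsection{Hecke characters}\label{sHecke}
Our conventions are those of \cite{Be07}. The infinity type of a Hecke
character $\lambda:F^*\backslash\A_F^*\to\C^*$ is its restriction to $\C^*$,
and $\lambda^c(x)=\lambda(\ov x)$. We also view $\lambda$ as a character of
ideals. If $\lambda$ is algebraic, $\lambda_\p$ is the Galois character with
$\lambda_\p(\Frob_v)=\lambda(v)$ for almost all $v$.

Throughout, $\chi$ is an unramified Hecke character of infinity type $z^2$.
Put
\[
\xi(\mathfrak a)=\chi(\mathfrak a)\Nm(\mathfrak a),\qquad
\rho=\xi_\p=\chi_\p\epsilon .
\]
Then $\xi$ has infinity type $z/\ov z$, we have
$\xi((\alpha))=\ov\alpha/\alpha$, and $L(1,\xi)=L(0,\chi)$. A superscript
$\Sigma$ on an $L$-function means that the Euler factors at the primes
dividing $d_F$ are omitted.

Choose an elliptic curve $E$ over a number field, with $E(\C)\cong\C/\OO$
and with good reduction above $p$. Choose a differential $\omega$ that is a
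N\'eron differential at every prime above $p$, and write its period lattice
as $\Omega\OO$. Any two curves with complex multiplication by $\OO$ are
related by an isogeny of degree prime to $p$, so $\ord\Omega$ does not
depend on the choices and agrees with the normalization of
\cite{Be06,Be07}. Applying this to the complex conjugate of $(E,\omega)$
gives $\ord\ov\Omega=\ord\Omega$. Put
$L^{\rm alg}(0,\chi)=L(0,\chi)/\Omega^2$. Let $L^{\rm int}(0,\chi)$ be
$L^{\rm alg}(0,\chi)$ if this number lies in $\ov\Z_p$, and $1$ otherwise.

The next lemma is standard; compare \cite[Lemma 1]{Ta}.

\begin{lem}\label{psi}
There is a Hecke character $\psi$ of infinity type $z^{-1}$, ramified
exactly at the places in $\Sigma$, such that $\xi=\psi^c/\psi$.
\end{lem}

\begin{proof}
Let $C_\Q\subset C_F$ be the idele class groups. The endomorphism
$x\mapsto\ov x/x$ of $C_F$ has kernel $C_\Q$, so it identifies the compact
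group $C_F/C_\Q$ with a closed subgroup of $C_F$. The character $\xi$ is
trivial on $\A_\Q^*=\Q^*\Real_{>0}\hat\Z^*$. Extending it from that closed
subgroup, we get a character $\psi$ of $C_F$ with $\psi^c/\psi=\xi$. Its
infinity type must be $z^{-1}(z\ov z)^s$ for some $s\in\C$, and we make
$s=0$ by twisting with a power of the idele norm.

For $\ell\nmid d_F$ the elements of norm $1$ in $(\OO\otimes\Z_\ell)^*$ are
of the form $\ov x/x$ with $x$ a unit. As $\xi$ is unramified, the
restriction of $\psi$ to $(\OO\otimes\Z_\ell)^*$ factors through the norm.
Now multiply $\psi$ by $\eta\circ\Nm$, where $\eta$ is a Dirichlet character
that cancels these restrictions and is sufficiently ramified at each
$\ell\mid d_F$.
\end{proof}

Fix such a $\psi$, with conductor $\mathfrak f$, and put
$N=d_F\Nm(\mathfrak f)$. Then $N\geq5$, and $\Sigma$ is the set of places
dividing $N$. Let $\Delta$ be the ray class group of $F$ modulo $N$, viewed
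as a quotient of $G_F$. Its order is
\begin{equation}\label{ray}
\#\Delta=\frac{h_FN^2}{w_F}\prod_{v\in\Sigma}\Bigl(1-\frac1{\Nm v}\Bigr).
\end{equation}
If $\alpha\in\OO$ satisfies $\alpha\equiv1\bmod N$ and
$\alpha\equiv\sqrt{-d_F}\bmod p$, then $(\alpha)$ is trivial in $\Delta$ and
$\xi((\alpha))\equiv-1\bmod\varpi$. Hence
\begin{equation}\label{distinct}
\rho\bmod\varpi\ \text{ does not factor through }\Delta .
\end{equation}

\subsection{Selmer groups}
For a character $\mu:G_F\to\R^*$ let $\R_\mu$, $L_\mu$ and $W_\mu$ be $\R$,
$L$ and $L/\R$ with $G_F$ acting through $\mu$. Following \cite{BK},
$H^1_f(F_v,L_\rho)$ consists of the unramified classes if $v\nmid p$ and of
the classes of crystalline extensions if $v\mid p$. Its image in
$H^1(F_v,W_\rho)$ is $H^1_f(F_v,W_\rho)$. The group $\Sel(F,\rho)$ consists
of the classes in $H^1(F,W_\rho)$ that lie in $H^1_f(F_v,W_\rho)$ for all
$v$. For $\Sel^\Sigma(F,\rho)$ we impose this only for $v\notin\Sigma$.

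Let $v\nmid p$. Since $\rho$ is unramified at $v$, the group
$H^1_f(F_v,W_\rho)$ consists of all unramified classes. Therefore
\begin{equation}\label{euler}
H^1(F_v,W_\rho)/H^1_f(F_v,W_\rho)\hookrightarrow
\Hom(I_v,W_\rho)^{\Frob_v}\cong(W_{\rho\epsilon^{-1}})^{\Frob_v}.
\end{equation}
The last group has length $\ord(1-\chi(v))$, which is finite because
$|\chi(v)|=(\Nm v)^{-1}$.

\subsection{Cohomology of the modular curve}\label{sMod}
Let $X=X_1(N)$, a curve over $\Q$. It has a smooth proper model over
$\Z[1/N]$. Over $\Z[1/N,\zeta_N]$ the cusp $\infty$ is a section of this
model, with formal parameter $q=e^{2\pi i\tau}$ (see \cite{DI}). Put
\[
H=H^1(X(\C),\R)=H^1_{\text{\rm\'et}}(X_{\ov\Q},\R),\qquad V=H\otimes_\R L .
\]
The pairing $\langle x,y\rangle=\int x\wedge y$ on
$V\otimes_L\C=H^1(X(\C),\C)$ is perfect on $H$. By good reduction, $V$ is
unramified outside $Np$ and crystalline at $p$, with Hodge-Tate weights $0$
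and $-1$ (the weight of $\epsilon$ being $1$).

For a cuspform $g=\sum a_nq^n$ of weight $2$ put $\omega_g=g\,dq/q$ and
$g^*=\sum\ov a_nq^n$. For a Hecke character $\lambda$ of infinity type
$z^{-1}$ put $\theta_\lambda=\sum\lambda(\mathfrak a)q^{\Nm\mathfrak a}$,
summed over the integral ideals prime to its conductor
$\mathfrak f_\lambda$.

\begin{thm}[Hecke, Eichler, Shimura, Ribet]\label{classical}\leavevmode
\begin{enumerate}[\rm(a)]
\item We have $V=\bigoplus_gV_g$, where $g$ runs through the newforms of
weight $2$ and level $N_g\mid N$, and $V_g\otimes\C$ has as a basis the
$\omega_{g(m\tau)}$ and $\ov\omega_{g^*(m\tau)}$ with $m\mid N/N_g$. As a
$G_\Q$-module, $V_g$ is a sum of copies of the dual of the two-dimensional
representation $r_g$ attached to $g$.
\item The series $\theta_\lambda$ is a newform of weight $2$ and level
$d_F\Nm(\mathfrak f_\lambda)$, and
$r_{\theta_\lambda}|_{G_F}=\lambda_\p\oplus\lambda^c_\p$. If a newform $g$
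of weight $2$ is not of this form, then $r_g|_{G_F}$ is irreducible.
\item The abelian variety attached to $\theta_\lambda$ is isogenous over
$\C$ to a power of $E$. Thus, if the level of $\theta_\lambda$ divides $N$,
then $\omega_{\theta_\lambda}$ is a $\C$-linear combination of pullbacks
$u^*\omega$ under morphisms $u:X_\C\to E_\C$.
\end{enumerate}
\end{thm}

\begin{proof}[References]
For (a) see \cite[Chapter 1 and \S3.1]{DDT}. For (b) see
\cite[Theorem 4.8.2]{Mi} and \cite[\S\S2--4]{Ri77}. Part (c) is
\cite[Theorem 1]{Sh}.
\end{proof}

Put $f=\theta_\psi$, a newform of level $N$, and
\[
\rho_1=\psi_\p^{-1},\qquad\rho_2=(\psi^c_\p)^{-1},\qquad\text{so that}\quad
\rho=\rho_1\rho_2^{-1},\quad\rho_2(c\sigma c)=\rho_1(\sigma).
\]
Decompose each $V_g$ into two-dimensional $G_\Q$-stable subspaces, which we
call \emph{planes}. By Theorem \ref{classical}(b), a plane is either
irreducible under $G_F$, or it is the sum of two lines on which $G_F$ acts
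by
\begin{equation}\label{lines}
\rho_1\kappa\quad\text{and}\quad\rho_2\kappa^c,\qquad
\kappa\text{ a character of }\Delta .
\end{equation}
We call it \emph{irreducible} or \emph{reducible} accordingly. The case
$\kappa=1$ occurs exactly once, for the plane $V_f$.

Let $P_i\in\End(V)$ be the $G_F$-equivariant projector onto the line with
character $\rho_i$. We have $P_1=cP_2c$, and $c$ preserves $H$. So the two
projectors have the same \emph{denominator} $\delta\in\R$, defined up to a
unit by
\[
\delta\R=\{a\in\R:\ aP_iH\subset H\}.
\]

\subsection{Crystalline extensions}\label{sFL}
Let $v\mid p$. By a \emph{crystalline lattice} we mean a stable lattice in a
crystalline representation of $G_v$ with Hodge-Tate weights in $\{0,-1\}$.
Let ${\rm MF}$ be the category of finitely generated $\OO_v$-modules $D$
equipped with a direct summand $\Fil D$ and Frobenius-semilinear maps
$\varphi:D\to D$ and $\varphi_1:\Fil D\to D$, such that $\varphi=p\varphi_1$
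on $\Fil D$ and $D=\varphi(D)+\varphi_1(\Fil D)$. As $p$ is odd and
unramified in $F$, we have the following (see \cite{FL}, \cite[\S4]{BK}).

\begin{thm}[Fontaine-Laffaille]\label{FLthm}
The category ${\rm MF}$ is abelian, and $D$ and $\Fil D$ are exact functors
on it. There is an exact, fully faithful, $\Z_p$-linear functor from
${\rm MF}$ to $\Z_p[G_v]$-modules. Its essential image is closed under
subquotients, and the torsion-free objects correspond to the crystalline
lattices.
\end{thm}

We need a well-known consequence (compare \cite[Lemma 4.5]{BK} and
\cite{GHLS}).

\begin{lem}\label{lift}
Let $\mathcal L_1,\mathcal L_2$ be crystalline $\R$-lattices and let $Y$ be
an extension of $\mathcal L_2/\varpi^n$ by $\mathcal L_1/\varpi^n$ as
$(\R/\varpi^n)[G_v]$-modules. If $Y$ is a subquotient of a crystalline
lattice, then it is the reduction of a crystalline extension of
$\mathcal L_2$ by $\mathcal L_1$.
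\end{lem}

\begin{proof}
Let $D_1,D_2,D$ in ${\rm MF}$ correspond to $\mathcal L_1,\mathcal L_2,Y$.
They are modules over $\R\otimes_{\Z_p}\OO_v$, which is a product of
discrete valuation rings. Over this ring $D_2=\Fil D_2\oplus C$ with both
summands projective. Hence $D\cong(D_1\oplus D_2)/\varpi^n$ as an extension
of filtered modules. The remaining structure is given by the
$D_1/\varpi^n$-components of $\varphi_1$ on $\Fil D_2$ and of $\varphi$ on
$C$. By projectivity these two semilinear maps lift to maps into $D_1$. The
lifts make $D_1\oplus D_2$ into a torsion-free extension of $D_2$ by $D_1$
in ${\rm MF}$, with an action of $\R$, whose reduction is $D$.
\end{proof}

\section{Selmer group and denominator}\label{sSel}

In this section we bound the denominator from above.

\begin{thm}\label{Selthm}
$\len\Sel^\Sigma(F,\rho)\geq\ord(\delta/\#\Delta)$.
\end{thm}

\begin{proof}
Let $A$ be the image of $\R[G_F]$ in $\End_\R(H)$. It is a finite
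$\R$-algebra normalized by $c$, and $\rho_1,\rho_2$ define homomorphisms
$A\to\R$. Their reductions $\ov\rho_1,\ov\rho_2$ are distinct simple
$A$-modules by \eqref{distinct}. Since $\R$ is complete, idempotents lift
modulo the radical of $A$. So there is an idempotent $e\in A$ that acts as
$1$ on $\ov\rho_2$ and as $0$ on every other simple $A$-module. Then
$e'=cec$ has the same property for $\ov\rho_1$.

For a plane $U$, the dimensions of $eU$ and $e'U=c(eU)$ are equal, and they
are the multiplicities of $\ov\rho_2$ and $\ov\rho_1$ in the reduction of
$U$. So either both spaces vanish, or both are lines and the reduction of
$U$ has constituents $\ov\rho_1,\ov\rho_2$. In the second case we call $U$
\emph{congruent}. The ring $T=eAe$ acts faithfully on the sum of the lines
$eU$, so it is commutative. Regard $\R$ as a $T$-algebra through $\rho_2$,
and put
\[
B=e'Ae,\qquad M=B\otimes_T\R,\qquad Q=Ae\otimes_T\R .
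\]
The theorem follows from two assertions:
\begin{enumerate}[(i)]
\item $\Hom_\R(M,L/\R)$ embeds into $\Sel^\Sigma(F,\rho)$,
\item $\len M\geq\ord(\delta/\#\Delta)$.
\end{enumerate}

For (i) we first show that there is an exact sequence of $A$-modules
\begin{equation}\label{ext}
0\to M\otimes_\R\R_{\rho_1}\to Q\to\R_{\rho_2}\to0 .
\end{equation}
The surjection is induced by $\rho_2$. It is an isomorphism on $eQ=\R$, so
its kernel is killed by $e$. Evaluation at generators of the lines $eU$
embeds $Ae$ into the sum of the congruent planes, so every simple
subquotient of $Q$ is $\ov\rho_1$ or $\ov\rho_2$. Only $\ov\rho_1$ can occur
in the kernel, and therefore $e'$ is the identity on it. As $\rho_2(e')=0$,
the kernel is $e'Q=M$.

An element $a\in A$ acts on $M$ as $e'ae'$. Put $t=c(e'ae')c\in T$. In each
congruent plane $U$, the scalar by which $t$ acts on $eU$ equals the scalar
by which $e'ae'$ acts on $e'U$. Hence $e'ae'b=bt$ for all $b\in B$. So $a$
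acts on $M$ by $\rho_2(t)=\rho_1(a)$, which proves \eqref{ext}.

Applying $\Hom_\R(-,W_{\rho_1})$ to \eqref{ext} gives an exact sequence
\[
0\to W_\rho\to\Hom_\R(Q,W_{\rho_1})\to\Hom_\R(M,L/\R)\to0,
\]
with trivial Galois action on the right. The middle term has no invariants,
because
\[
\Hom_A(Q,W_{\rho_1})\subset\Hom_A(Ae,W_{\rho_1})=eW_{\rho_1}=0 .
\]
So the connecting map $\partial:\Hom_\R(M,L/\R)\to H^1(F,W_\rho)$ is
injective. Its image is unramified outside $Np$, since $H$ is.

It remains to check the condition at $v\mid p$. Any
$\gamma\in\Hom_\R(M,L/\R)$ takes values in $\varpi^{-n}\R/\R$ for some $n$.
Pushing out \eqref{ext} along $\gamma$ and reducing modulo $\varpi^n$, we
obtain an extension $Y$ of $\R_{\rho_2}/\varpi^n$ by $\R_{\rho_1}/\varpi^n$
whose class maps to $\pm\partial\gamma$. As a finite $A$-module, $Y$ is a
quotient of a sum of copies of $A$, and $A\subset\End_\R(H)$ is a submodule
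of a sum of copies of $H$. By Lemma \ref{lift}, the class of $Y$ at $v$ is
the reduction of a crystalline class $z\in H^1(F_v,\R_\rho)$. The
restriction of $\partial\gamma$ to $G_v$ is then the image of
$\pm\varpi^{-n}z\in H^1_f(F_v,L_\rho)$. This proves (i).

For (ii) we may assume that $M$ has finite length. The Fitting ideal of the
$T$-module $B$ annihilates $B$, and its image in $\R$ is the Fitting ideal
of $M$. So there is $t\in T$ with
\[
Bt=0,\qquad\ord\rho_2(t)=\len M .
\]
If $U$ is congruent and irreducible, then $A\cdot eU=U$, so
$B\cdot eU=e'U\neq0$ and $t$ kills $eU$. Thus $t$ vanishes on every
irreducible plane.

To deal with the reducible planes, put
$s=\sum_\sigma\rho_2(\sigma)^{-1}\sigma\in A$, where $\sigma$ runs through
representatives in $G_F$ for $\Delta$. Consider the lines \eqref{lines}. The
idempotent $e$ kills those with character $\rho_1\kappa$, by
\eqref{distinct}. The element $s$ kills those with character
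$\rho_2\kappa^c$, $\kappa\neq1$. Hence
\begin{equation}\label{es}
es=\#\Delta\cdot P_2\quad\text{on every reducible plane.}
\end{equation}
It follows that $ts=\rho_2(t)\,\#\Delta\cdot P_2$ on all of $V$. Since $ts$
preserves $H$, the denominator $\delta$ divides $\rho_2(t)\,\#\Delta$. This
proves (ii).
\end{proof}

\section{Denominator and $L$-value}\label{sCong}

We now bound the denominator from below, by expressing the projector through
the cup product.

\subsection{Periods of the theta series}
We call a class in $H^1(X(\C),\C)$ \emph{integral} if it lies in
$H^1(X(\C),\ov\Z_p)$.

\begin{lem}\label{periods}\leavevmode
\begin{enumerate}[\rm(a)]
\item The two $G_F$-stable lines in $V_f\otimes\C$ are spanned by $\omega_f$
and $\ov\omega_{f^*}$.
\item Let $b\in\C$. If $b\,\omega_f$ or $b\,\ov\omega_f$ is integral, then
$\ord(b\,\Omega)\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be the $\OO$-module of holomorphic differentials on $X(\C)$ whose
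periods lie in $\Omega\OO$. Integration from $\infty$ shows that these are
exactly the $u^*\omega$ for morphisms $u:X_\C\to E_\C$ with $u(\infty)=0$.
Such morphisms correspond to homomorphisms from the Jacobian of $X$ to $E$.
So they are all defined over one number field $K\supset F(\zeta_N)$, over
which $E$, $\omega$ and the endomorphisms of $E$ are also defined. Both $f$
and $f^*$ are theta series, so $\omega_f$ and $\omega_{f^*}$ lie in the span
$\C\Phi$ by Theorem \ref{classical}(c).

(a) The classes $\omega$ and $\ov\omega$ span the two eigenspaces of $\OO$
on $H^1(E(\C),\C)$, so they are eigenvectors for $G_K$. Each $u^*$ is
$G_K$-equivariant. Hence $G_K$ acts by scalars on $\C\Phi$ and on
$\C\ov\Phi$, and the basis $\omega_f,\ov\omega_{f^*}$ of $V_f\otimes\C$
consists of eigenvectors for $G_K$. As $\rho$ has infinite order, $\rho_1$
and $\rho_2$ remain distinct on $G_K$. This gives (a).

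(b) Let $a_1$ be the linear form that takes a holomorphic differential
$\sum a_nq^n\,dq/q$ to its first coefficient. By the N\'eron mapping
property, each $u$ extends to the smooth models of $X$ and $E$ at every
prime of $K$ above $p$. So $u^*\omega$ is regular on the model of $X$, and
$a_1(u^*\omega)\in K$ is integral at all these primes. In particular this
number and its complex conjugate lie in $\ov\Z_p$.

The module $\Omega^{-1}\Phi$ is the intersection of $H^1(X(\C),\OO)$ with a
complex subspace of $H^1(X(\C),\C)$. It is thus saturated in
$H^1(X(\C),\OO)$, and hence a direct summand, $\OO$ being a Dedekind domain.
Therefore every integral class in $\C\Phi$ is a $\ov\Z_p$-linear combination
of elements of $\Omega^{-1}\Phi$. If $b\,\omega_f$ is integral we can
accordingly write
\[
b\,\Omega\,\omega_f=\sum_jb_j\,u_j^*\omega,\qquad b_j\in\ov\Z_p .
\]
Since $a_1(\omega_f)=1$, we get
$b\,\Omega=\sum b_j\,a_1(u_j^*\omega)\in\ov\Z_p$. If $b\,\ov\omega_f$ is
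integral, the same argument with $\ov\Omega^{-1}\ov\Phi$ gives
$b\,\ov\Omega=\sum b_j\,\ov{a_1(u_j^*\omega)}\in\ov\Z_p$, and we recall that
$\ord\ov\Omega=\ord\Omega$.
\end{proof}

\subsection{The Petersson norm}
The following computation is classical; compare \cite{Hi81}.

\begin{lem}\label{norm}
$i\langle\omega_f,\ov\omega_f\rangle
=\#\Delta\cdot L^\Sigma(0,\chi)/\sqrt{d_F}$.
\end{lem}

\begin{proof}
Write $f=\sum a_nq^n$ and $\|f\|^2=\int_{X(\C)}|f|^2\,dx\,dy$, so that
$i\langle\omega_f,\ov\omega_f\rangle=8\pi^2\|f\|^2$. Rankin's formula
\cite{Ra} states that
\[
\Res_{s=1}\sum_n\frac{|a_n|^2}{n^{s+1}}=\frac{16\pi^2\|f\|^2}{\rm vol},
\qquad
{\rm vol}=\frac{\pi N^2}6\prod_{\ell\mid N}(1-\ell^{-2})
=\frac{N^2\zeta^\Sigma(2)}\pi,
\]
where ${\rm vol}$ is the hyperbolic area of $X(\C)$.

We have $a_n=0$ unless $n$ is prime to $N$. For $\ell\nmid N$ let
$\alpha\sqrt\ell$ and $\beta\sqrt\ell$ be the roots of the Hecke polynomial
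of $f$, so that $|\alpha|=|\beta|=1$. With $y=\ell^{-s}$, the Euler factor
of the series at $\ell$ is
\[
\frac{1-y^2}{(1-y)^2(1-\alpha\beta^{-1}y)(1-\beta\alpha^{-1}y)} .
\]
If $\ell=v\ov v$ splits then
$\{\alpha/\beta,\beta/\alpha\}=\{\xi(v),\xi(\ov v)\}$. If $\ell$ is inert
then $\alpha/\beta=-1$ and $\xi((\ell))=1$. So the series equals
$\zeta_F^\Sigma(s)L^\Sigma(s,\xi)/\zeta^\Sigma(2s)$, and
\[
i\langle\omega_f,\ov\omega_f\rangle
=\frac{N^2}{2\pi}\,L^\Sigma(1,\xi)\,\Res_{s=1}\zeta_F^\Sigma(s).
\]
Now use $\Res_{s=1}\zeta_F(s)=2\pi h_F/(w_F\sqrt{d_F})$ and \eqref{ray}.
\end{proof}

\subsection{The bound on the denominator}

\begin{thm}\label{denom}
$\ord(\delta/\#\Delta)\geq\ord\bigl(L^\Sigma(0,\chi)/\Omega^2\bigr)$.
\end{thm}

\begin{proof}
By Lemma \ref{periods}(a), one of $P_1,P_2$ is the projector $P$ onto
$\C\omega_f$ whose kernel is spanned by $\ov\omega_{f^*}$ and the $V_g$ with
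$g\neq f$. The linear form $\langle\,\cdot\,,\ov\omega_f\rangle$ vanishes on
this kernel. Indeed it kills all antiholomorphic classes, and the forms
$g(m\tau)$ with $g\neq f$ are orthogonal to $f$ for the Petersson product.
Hence
\[
Px=\frac{\langle x,\ov\omega_f\rangle}{\langle\omega_f,\ov\omega_f\rangle}
\,\omega_f .
\]
Choose $b\in\C^*$ such that $b\,\ov\omega_f$ is part of a basis of
$H^1(X(\C),\ov\Z_p)$. By Poincar\'e duality there is an integral class $x$
with $\langle x,b\,\ov\omega_f\rangle=1$. Then $\delta Px=b'\omega_f$ is
integral, where $bb'\langle\omega_f,\ov\omega_f\rangle=\delta$. Lemma
\ref{periods}(b) applies to both $b$ and $b'$, and gives
\[
\ord\delta\geq\ord\bigl(\langle\omega_f,\ov\omega_f\rangle/\Omega^2\bigr).
\]
As $p\nmid d_F$, the theorem follows from Lemma \ref{norm}.
\end{proof}

\section{Bloch-Kato Conjecture for Hecke characters}\label{sBK}

The two bounds on the denominator give the main result.

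\begin{thm}\label{mainthm}
Let $F$ be an imaginary quadratic field, $p$ an odd prime unramified in $F$,
and $\chi$ an unramified Hecke character of $F$ of infinity type $z^2$. Then
\[
\val_p\#\Sel(F,\chi_\p\epsilon)\ \geq\
\val_p\#\bigl(\R/L^{\rm int}(0,\chi)\bigr).
\]
\end{thm}

\begin{proof}
By \eqref{euler} and Theorems \ref{Selthm} and \ref{denom},
\begin{align*}
\len\Sel(F,\rho)
&\geq\len\Sel^\Sigma(F,\rho)-\sum_{v\in\Sigma}\ord(1-\chi(v))\\
&\geq\ord\frac{L^\Sigma(0,\chi)}{\Omega^2}-\sum_{v\in\Sigma}\ord(1-\chi(v))
\ =\ \ord L^{\rm alg}(0,\chi).
\end{align*}
A length is non-negative, so
$\len\Sel(F,\rho)\geq\len\bigl(\R/L^{\rm int}(0,\chi)\bigr)$. Multiplying by
the residue degree of $L$ over $\Q_p$ gives the theorem.
\end{proof}

\subsection{Comparison with other results}\label{sComp}
Berger's proof rests on his bound \cite{Be06} for denominators of Eisenstein
cohomology classes, which uses the theorems of Hida and Finis on
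non-vanishing of $L$-values modulo $p$. It also needs an integral lift of a
boundary class, the Galois representations of Taylor \emph{et al.} for
${\rm GL}_2/F$, and their local properties at $p$. None of these is used
above.

Guo \cite{Guo} and Han \cite{Han} obtain the exact order of the Selmer
group, at least for class number one, and so prove more than we do. They
start from Rubin's main conjecture \cite{Ru}, and at inert primes Han also
needs Kato's explicit reciprocity law.

The closest earlier work is Hida's \cite{Hi82}, for split primes. Its sequels
\cite{Ti,MT,HT} prove divisibilities in the anticyclotomic main conjecture,
using ordinary families, $p$-adic $L$-functions and deformation theory. The
class number factor that accounts for congruences among CM forms, our
$\#\Delta$, already appears in that work. Diamond, Flach and Guo \cite{DFG}
compute adjoint Selmer groups of newforms by the Taylor-Wiles method, in
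terms of the periods of the newform. Our argument stays at one weight and
one level. It uses neither ordinarity nor any Gorenstein, freeness or
$R=\mathbf T$ theorem, and Lemma \ref{periods}(b) is its only comparison of
periods.

The individual tools have earlier sources. Poincar\'e duality is used in
Theorem \ref{denom} as in \cite{Hi81}. The Fitting ideal in Theorem
\ref{Selthm} comes from \cite{MW}. Extensions are constructed from
idempotents and projective modules in \cite[Chapter 1]{BC}. The appeal to
the N\'eron mapping property in Lemma \ref{periods} is the usual proof that
the Manin constant is an integer \cite{Ed}.

\subsection{The Eisenstein ideal}\label{sEis}
Berger obtains \eqref{main} from an upper and a lower bound for the index of
an Eisenstein ideal. We have bypassed both. We do not reprove the upper
bound, but the lower bound \cite[Theorem 14]{Be07} follows from Theorem
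\ref{denom} by base change, a possibility suggested in the introduction of
\cite{Be07}.

Let $\chi=\phi_1/\phi_2$, with $\phi_1,\phi_2$ of infinity types $z,z^{-1}$.
Let $K_f\subset{\rm GL}_2(\hat\OO)$ be the group of matrices whose
determinant is $1$ modulo the common conductor $\mathfrak M$ of the
$\phi_i$. Let $\mathbf T$ be the $\R$-algebra generated by the Hecke
operators $T_v$, $v\nmid pd_F\mathfrak M\ov{\mathfrak M}$, on the cuspforms
for ${\rm GL}_2/F$ of weight $2$, level $K_f$ and central character
$\phi_1\phi_2$. The Eisenstein ideal $\mathbf I_\phi$ is generated by the
$T_v-\lambda_v$, where $\lambda_v=\phi_1(v)\Nm v+\phi_2(v)$.

\begin{prop}
If $\ell\not\equiv\pm1\bmod p$ for all primes $\ell\mid d_F$, there is a
surjection of $\R$-algebras
$\mathbf T/\mathbf I_\phi\to\R/L^{\rm int}(0,\chi)$.
\end{prop}

\begin{proof}
Let $g$ be a newform whose planes are congruent and irreducible. The
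reduction of $r=r_g|_{G_F}\otimes\psi_\p^{-1}$ has constituents $1$ and
$\ov\rho$. So for $v\in\Sigma$ above $\ell$ the group $r(I_v)$ is pro-$p$.
It is topologically generated by an element $x$ which $r(\Frob_v)$
conjugates to $x^\ell$. As $p\nmid\ell^2-1$, the element $x$ is unipotent.
If $x\neq1$, the eigenvalues of $r(\Frob_v)$ have ratio $\ell^{\pm1}$. But
their ratio is congruent to $\xi(v)=\pm1$, because $v^2=(\ell)$. So $r$ is
unramified at $v$.

By \cite{La,Ca}, the base change of $g$ to $F$, twisted by $\psi^{-1}$, is
therefore cuspidal and unramified at all finite places. The nebentypus
characters of $g$ and $f$ are congruent, and hence equal, since
$p\nmid\#(\Z/N)^*$. It follows that the twist of the base change by the
finite order character $\nu=\phi_2/\psi$ has weight $2$, level $K_f$ and
central character $\phi_1\phi_2$. Its $T_v$-eigenvalue is
$\nu(v)\tr r_g(\Frob_v)$.

For $v\nmid pd_F\mathfrak M\ov{\mathfrak M}$ above $\ell$, let
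$t_v\in\End_\R(H)$ be $\nu(v)T_\ell$ if $\ell$ splits and
$\nu(v)(T_\ell^2-2\ell\langle\ell\rangle)$ if $\ell$ is inert. It acts on
every $V_g$ by $\nu(v)\tr r_g(\Frob_v)$, and so on $V_f$ by $\lambda_v$.
Suppose that a polynomial $\Theta$ over $\R$ satisfies $\Theta((T_v)_v)=0$
in $\mathbf T$. Then $\Theta((t_v)_v)$ kills the congruent irreducible
planes, and \eqref{es} gives
\[
\Theta((t_v)_v)\,es=\Theta((\lambda_v)_v)\,\#\Delta\cdot P_2 .
\]
The left side preserves $H$. By Theorem \ref{denom}, and because the factors
$1-\chi(v)$ for $v\in\Sigma$ are integral, $L^{\rm int}(0,\chi)$ divides
$\Theta((\lambda_v)_v)$. So $T_v\mapsto\lambda_v$ defines the required
surjection.
\end{proof}

\end{document}
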